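# Exact growth exponents in a ternary lattice mixture with an evaporating component

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Blume–Capel model with Kawasaki dynamics, with and without surface evaporation of the solvent. Monte Carlo estimates of the domain size from the structure factor have suggested growth exponents below 1/3. We prove that this length is bounded uniformly in time and system size, at every positive temperature, so its exponent is zero. At low temperature it converges to a value asymptotic to $\frac2\pi\frac{1-c_0}{1+c_0}e^{4\beta}$, where $c_0$ is the solvent fraction, whereas the length obtained from the correlation function diverges. We also prove that evaporation creates a dry layer whose thickness grows with exponent exactly 1/2. The mean drying time of a sample of side $L$ lies between constant multiples of $L^2$ and $L^2\log L$. These last two results also hold at every temperature.

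## I. Introduction

The active layer of an organic solar cell forms when two solutes demix while their solvent evaporates. Its performance depends on the size of the resulting domains. A three-state lattice model of this process was introduced in [1]. For binary mixtures with conserved dynamics, domains are expected to grow as $t^{1/3}$ [2].

Muntean, Kronberg, Colangeli, Muntean, van Stam, Moons and Cirillo [3] measured the domain size in the three-state model in two ways. The correlation function gave exponents compatible with 1/3. The first moment of the structure factor, which they considered more reliable, gave lower exponents that depend on the solvent content. With evaporation, the horizontal exponents lay between 1/5 and 1/3, and vertical growth accelerated at late times.

Later work has treated continuum versions of the model [4,5] and has simulated the anisotropy caused by evaporation [6]. On the rigorous side, there is a hydrodynamic limit for Kac interactions without evaporation [7], and the time-averaged coarsening bound of Kohn and Otto for the Cahn–Hilliard equation [8]. Neither applies to the nearest-neighbour model with evaporation, for which we know of no proved exponent.

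Here we prove three results for that model.

1. The structure factor length stays bounded (Theorem 1). Hence the exponents below 1/3 in [3] are not asymptotic.
2. The layer depleted of solvent grows with exponent 1/2, and the drying time is $L^{2+o(1)}$ (Theorem 2).
3. At low temperature, the structure factor length has an explicit finite limit, while the correlation length diverges (Theorem 3).

Simulations of the Ising model have shown that thermal noise distorts estimates of the domain size [9]. Theorems 1 and 3 make this effect rigorous and quantitative for the ternary model. The exponent 1/2 is classical for simple exclusion, whose mean density solves the heat equation. No closed equation is available here, and Theorem 2 includes the regime in which three phases coexist.

Our tools are adapted from earlier work: the moving particle lemma of Quastel and Yau [10] (see also [11]), the local entropy estimates of Holley–Stroock [12] and Fritz [13], and the local equilibrium argument of [14]. As in [8], we bound transport by dissipation.

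Section II defines the model and proves four estimates. Section III contains the theorems. We close with a summary and the questions left open.

## II. Model and methods

### A. Model

Let $\Lambda=(\mathbb Z/L\mathbb Z)^2$. Each site $u=(x,y)$ carries a spin $\sigma(u)\in\{-1,0,+1\}$, where 0 represents solvent. The Hamiltonian of [3] is
$$H(\sigma)=\sum_{\{u,v\}}(\sigma(u)-\sigma(v))^2,$$
with the sum over nearest-neighbour bonds. Write $\sigma^{uv}$ for the configuration with the spins at $u$ and $v$ exchanged. For a bond $b$, put $\nabla_b\Psi=\Psi(\sigma^b)-\Psi(\sigma)$.

Every bond has a Poisson clock of rate one. In the *closed* system, a ring at $b$ exchanges its two spins with probability $w_b=\min\{1,e^{-\beta\nabla_bH}\}$, where $0\le\beta<\infty$. The initial spins are independent, with probabilities $\mathbf c=(c_{-1},c_0,c_{+1})$, all positive.

In the *open* system, $y$ is the depth below the top row $y=0$. The bonds $\{(x,0),(x,-1)\}$ are *surface bonds*, and the rows $0$ and $-1$ are *surface rows*. If a surface bond rings while $\sigma(x,0)=0$, that zero evaporates and is replaced by $\pm1$ with probability $c_{\pm1}/(1-c_0)$. Otherwise the exchange rule applies. The closed system has no surface bonds.

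The successive rings follow the update rule of [3], and one unit of time corresponds to one Monte Carlo step. Let $N(t)$ count the evaporations up to time $t$. Given $0<\theta<c_0$, the *drying time* $T$ is the first time at which fewer than $\theta L^2$ zeros remain. The simulations in [3] stop at $T$, with $\theta=1/10$. We let the process continue.

Throughout, $L$ is sufficiently large. The letters $C$ and $\kappa$ denote positive constants that depend only on $\beta,\mathbf c,\theta$ and may change from line to line. A constant $C_n$ may also depend on $n$.

### B. Methods

The averaged correlation function and structure factor are
$$G(u,t)=\frac1{L^2}\sum_v\mathbb E[\sigma_t(v)\sigma_t(v+u)],\qquad 
\mathcal C(k,t)=\frac1{L^2}\mathbb E\Big|\sum_u\sigma_t(u)e^{ik\cdot u}\Big|^2 .$$
Let $e_\alpha$, $\alpha\in\{x,y\}$, be the unit vectors. The *correlation length* $R^G_\alpha(t)$ is the least $r\ge1$ with $G(re_\alpha,t)\le\zeta G(0,t)$, for a fixed cutoff $\zeta\in(0,1)$. It is infinite if there is no such $r$. The *structure factor length* is
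$$R_\alpha(t)=\frac{\sum_k\mathcal C(k,t)}{\sum_k|k_\alpha|\,\mathcal C(k,t)},$$
where $k$ runs over the lattice wave vectors in $(-\pi,\pi]^2$.

The Fourier series $|k|=\frac4\pi\sum_{r\ge1,\ r\text{ odd}}r^{-2}(1-\cos rk)$ gives
$$\frac1{R_\alpha(t)}=\frac4\pi\sum_{r\ge1,\ r\text{ odd}}\frac{G(0,t)-G(re_\alpha,t)}{r^2\,G(0,t)}.\tag{1}$$
All terms are nonnegative, and $G(0,t)\le1$. Keeping only $r=1$, we obtain
$$\frac1{R_\alpha(t)}\ge\frac2\pi W_\alpha(t),\qquad 
W_\alpha(t)=\frac1{L^2}\sum_u\mathbb E\big(\sigma_t(u+e_\alpha)-\sigma_t(u)\big)^2.\tag{2}$$

For the open system, let $\rho_s(y)$ be the expected solvent fraction in row $y$ at time $s$. We define the *thickness of the dry layer* by a cutoff on the time-averaged profile:
$$\bar\rho_t(y)=\frac1t\int_0^t\rho_s(y)\,ds,\qquad h(t)=\min\{y\ge0:\bar\rho_t(y)\ge c_0/2\}.$$

### C. Four estimates for the dynamics

For $A\subset\Lambda$, let $\mu^A$ be the law of the spins in $A$ at time $t$, and let $H_A$ be the energy of the bonds inside $A$. With $S$ denoting Shannon entropy, the free energy of $A$ is
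$$\Phi_A=\beta\,\mathbb EH_A-S(\mu^A),\qquad |\Phi_A|\le C|A|.$$

A bond is *inner* for $A$ if it is not a surface bond and $A$ contains its endpoints and all their neighbours. For such a bond, and configurations $\xi$ on $A$, set
$$j_b(\xi)=\mu^A(\xi)w_b(\xi),\qquad 
\mathcal E_b^A=\sum_\xi\Big(\sqrt{j_b(\xi)}-\sqrt{j_b(\xi^b)}\Big)^2,\qquad 
D_A=\sum_{b\text{ inner}}\mathcal E_b^A.$$
We have $\mathcal E^A_b\le2$. By Cauchy–Schwarz, $\mathcal E_b^A$ is nondecreasing in $A$. If $\nabla_b\Psi$ depends only on spins in $A$, Cauchy–Schwarz also gives
$$\big|\mathbb E[w_b\nabla_b\Psi]\big|
=\frac12\Big|\sum_\xi\big(j_b(\xi)-j_b(\xi^b)\big)\nabla_b\Psi(\xi)\Big|
\le\|\nabla_b\Psi\|_\infty\sqrt{\mathcal E_b^A}.\tag{3}$$

Put $\nu=e^{-\beta H_A}$ and $g=\sqrt{\mu^A/\nu}$. For $u,v\in A$, define
$$Q_{uv}=\sum_\xi\nu(\xi)\big(g(\xi^{uv})-g(\xi)\big)^2.$$
Detailed balance and $w_b\ge\kappa$ give $Q_b\le C\mathcal E_b^A$ for inner bonds. Any exchange changes $\nu$ by a bounded factor. Using $g(\xi)^2\le2g(\xi^{uv})^2+2(g(\xi^{uv})-g(\xi))^2$, we find for every event $E$ that
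$$\mu^A(\xi^{uv}\in E)\le C\big(\mu^A(E)+Q_{uv}\big).\tag{4}$$

**Lemma 1 (distant exchanges).** *Let $\Gamma$ be a path of $n$ inner bonds from $u$ to $v$, straight or with one corner. Then $Q_{uv}\le Cn\sum_{b\in\Gamma}\mathcal E^A_b$.*

*Proof.* The identity $(uz)=(uv)(vz)(uv)$ between transpositions gives
$$Q_{uz}\le C(Q_{uv}+Q_{vz}).\tag{5}$$
We may therefore assume that the path is straight and that $n=2m\le L-2$. Let $v_0=u,v_1,\dots,v_m=v$ be every second site on it.

Fix all other spins. The $v_j$ are pairwise nonadjacent, so $\nu$ is proportional to a product of one-site weights $\exp(-4\beta s^2+2\beta h_js)$, with fields $h_j\in\{-4,\dots,4\}$. We claim that, for such product weights and any function $g$,
$$Q_{v_0v_m}\le C_M\,m\sum_jQ_{v_jv_{j+1}}\tag{6}$$
whenever $h_1,\dots,h_{m-1}$ take at most $M$ values.

We use induction on $M$, following [10]. If $M=0$, then $m=1$ and there is nothing to prove. Otherwise choose one of the field values and assign it also to $v_0$ and $v_m$. This changes every $Q$ by a bounded factor. Let $0=j_0<\dots<j_k=m$ be the indices with that field.

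The weight is now invariant under permutations of these sites. The transposition $(v_0v_m)$ is a product of the transpositions $(v_{j_i}v_{j_{i+1}})$, each used at most twice. Hence
$$\sqrt{Q_{v_0v_m}}\le2\sum_i\sqrt{Q_{v_{j_i}v_{j_{i+1}}}}
\le2\sum_i\Big(C_{M-1}(j_{i+1}-j_i)\sum_{j_i\le j<j_{i+1}}Q_{v_jv_{j+1}}\Big)^{1/2}.$$
Cauchy–Schwarz proves (6). To finish, take $M=9$, sum over the fixed spins, and apply (5) to each $Q_{v_jv_{j+1}}$. ∎

A *strip* is a union of consecutive rows. Given a strip $A$ and an integer $\ell\ge1$, let $A_k$ be the set of sites within distance $2k$ of $A$. Let $\bar\Phi$ and $\bar D$ be the averages of $\Phi_{A_k}$ and $D_{A_k}$ over $0\le k<\ell$, with weights proportional to $\ell-k$. Note that $\bar D\ge D_A$.

**Lemma 2 (local dissipation).** *The following hold for any initial law.*

*(i) If no surface bond touches $A_\ell$, then*
$$\frac{d\bar\Phi}{dt}\le-\bar D+\frac{CL}{\ell}.\tag{7}$$
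*If moreover $t\ge1$ and $\ell=\lceil\sqrt t\,\rceil$, then $\int_0^tD_A\,ds\le C(|A|+L\sqrt t)$. In the closed system, $d\Phi_\Lambda/dt\le-2D_\Lambda$.*

*(ii) In the open system, if $A$ contains the rows $-2,\dots,1$ and $t\ge1$, then*
$$\int_0^tD_A\,ds\le C(|A|+L\sqrt t)+C\big(L+\mathbb EN(t)\big)\log(2t).$$

*Proof.* Abbreviate $\Phi_k=\Phi_{A_k}$ and $D_k=D_{A_k}$, and put $\psi=\log\mu^{A_k}+\beta H_{A_k}$. At positive times, the support of the law is constant and closed under the allowed moves. Thus $\Phi_k'=\mathbb E[\mathcal L\psi]$, where $\mathcal L$ is the generator, and all terms are finite. We write $j=j_b(\xi)$ and $j'=j_b(\xi^b)$.

A bond that is inner for $A_k$ contributes
$$-\tfrac12\sum_\xi(j-j')\log(j/j')\le-2\mathcal E_b^{A_k}.$$
The same computation on $\Lambda$ proves the assertion about $\Phi_\Lambda$.

At most $CL$ other nonsurface bonds touch $A_k$, and they are inner for $A_{k+1}$. With $j,j'$ computed on $A_{k+1}$, such a bond contributes
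$$\sum_{\xi:\,j>j'}(j-j')\nabla_b\psi\le2\sqrt{\mathcal E_b^{A_{k+1}}}\,\sqrt{\mathbb E(\nabla_b\psi)_+^2}.$$
Now $z_+^2\le e^z$. Also $\mathbb Ee^{\nabla_b\psi}\le C$, because the energy change is bounded and a configuration on $A_k$ has at most nine modifications on $b$. The contribution is therefore at most
$$C\sqrt{\mathcal E_b^{A_{k+1}}}\le\frac{\ell-k-1}{2}\,\mathcal E_b^{A_{k+1}}+\frac C{\ell-k}.$$
Here we used Young's inequality, or $\mathcal E_b^{A_{k+1}}\le2$ if $k=\ell-1$. By monotonicity, the quantities $\mathcal E_b^{A_{k+1}}$ for these bonds sum to at most $D_{k+1}-D_k$. In case (i) we conclude that
$$\Phi_k'\le-2D_k+\frac{\ell-k-1}2(D_{k+1}-D_k)+\frac{CL}{\ell-k}.$$
Multiply by $\ell-k$ and sum. Summation by parts gives
$$\sum_{k<\ell}\binom{\ell-k}2(D_{k+1}-D_k)\le\sum_{k<\ell}(\ell-k)D_k,$$
and (7) follows. Integrating and using $|\bar\Phi|\le C(|A|+L\ell)$ completes (i).

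For (ii), take $\ell=\lceil\sqrt t\,\rceil$ and add the contributions of the surface bonds during $[0,t]$. Exchanges of $+1$ with $-1$ satisfy detailed balance and contribute at most zero. The remaining moves are evaporations and *entries*, in which a zero passes from row $-1$ to row $0$. For any such move $\xi\to\xi'$, the inequality $\log z\le\log t+z/t$ gives
$$\psi(\xi')-\psi(\xi)\le C+\log t+\frac{\mu^{A_k}(\xi')}{t\,\mu^{A_k}(\xi)}.$$
Their integrated contribution is thus at most $CL$ plus $C\log(2t)$ times their expected number.

Let $z_s\le L$ be the number of zeros in row 0. Then $\mathbb EN(t)=\int_0^t\mathbb Ez_s\,ds$. Every entry increases $z_s$ by one, and $z_s$ decreases by one at rate at most $2z_s$. Hence the expected number of entries is at most $L+2\mathbb EN(t)$. This proves (ii). ∎

Let $Y_a^B$ denote the fraction of sites in $B$ with spin $a$.

**Lemma 3 (transport).** *Let $t\ge1$ and $\ell=\lceil\sqrt t\,\rceil$.*

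*(i) $\mathbb EN(t)\le CL\sqrt t$.*

*(ii) Let $B$ be a square of side $R\in[\ell,L/2]$. In the open system, assume that it is at distance at least $5\ell$ from the surface rows. Then*
$$\mathbb E|Y_a^B(\sigma_s)-c_a|\le C\sqrt{\ell/R}\qquad\text{for }s\le t.$$

*Proof.* (i) Since $N(t)\le L^2$, we may assume $L\ge20\ell$. Let $\phi(y)$ equal 1 for $|y|\le5\ell$, vanish for $|y|\ge6\ell$, and be linear in between. Put $\Psi=\sum_{x,y}\phi(y)\mathbf 1_{\sigma(x,y)=0}$, so that $0\le\Psi\le CL\ell$.

Each evaporation lowers $\Psi$ by one. Its only other changes have size at most $1/\ell$ and occur on $2L\ell$ bonds. These bonds are inner for the two strips $4\ell\le\pm y\le7\ell$. By (3), Cauchy–Schwarz and Lemma 2(i),
$$\mathbb EN(t)\le CL\ell+\frac C\ell\sqrt{L\ell t}\,\sqrt{L\ell}\le CL\sqrt t.$$

(ii) Put $\phi(u)=\min\{1,\operatorname{dist}(u,B^c)/\ell\}$ and
$$\Psi=R^{-2}\Big|\sum_u\phi(u)\big(\mathbf 1_{\sigma(u)=a}-c_a\big)\Big|.$$
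This differs from $|Y_a^B-c_a|$ by at most $C\ell/R$, and $\mathbb E\Psi(\sigma_0)\le1/R$. Only $C\ell R$ bonds can change $\Psi$, each by at most $1/(\ell R^2)$.

Let $A$ consist of the rows within distance 2 of $B$. Lemma 2(i) gives $\int_0^tD_A\,ds\le CLR$. By horizontal translation invariance, the bonds touching $B$ account for at most a fraction $CR/L$ of this integral. Therefore (3) gives
$$\mathbb E\Psi(\sigma_s)\le\frac1R+\frac C{\ell R^2}\sqrt{\ell Rt}\,\sqrt{R^2}\le C\sqrt{\ell/R}.\qquad∎$$

Let $Z_U(\sigma)$ be the sum of $e^{-\beta H_U}$ over all configurations on $U$ with the same composition as $\sigma$ in $U$.

**Lemma 4 (local equilibrium).** *Let $U_i$ be disjoint subsets of $A$ with $n$ sites each. Let $M$ be the number of bonds inside $A$ that are not inside a single $U_i$. Then*
$$\Phi_A\le-\sum_i\mathbb E\log Z_{U_i}+C_n\sum_i\sum_{u,v\in U_i}Q_{uv}+CM.$$

*Proof.* Condition on the spins in $A\setminus U_i$ and on the composition of $U_i$. Let $m_i$ be the conditional law in $U_i$, and let $\gamma_i$ be the conditional Gibbs law obtained from $\nu$. The chain rule, and the fact that conditioning lowers entropy, give $S(\mu^A)\ge\sum_i\mathbb ES(m_i)$.

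If $M_i$ bonds join $U_i$ to $A\setminus U_i$, the relative entropy satisfies
$$\operatorname{Ent}(m_i|\gamma_i)\ge\beta\,m_i(H_{U_i})-S(m_i)+\log Z_{U_i}-CM_i.$$

For an upper bound, put $f=m_i/\gamma_i$. We have $\gamma_i\ge e^{-Cn}$, so $f\le e^{Cn}$. Any two configurations with the given composition are connected by at most $n$ exchanges. Hence
$$\operatorname{Ent}(m_i|\gamma_i)\le\operatorname{Var}_{\gamma_i}f
\le C_n\sum_{u,v\in U_i}\sum_\xi\gamma_i(\xi)\Big(\sqrt{f(\xi^{uv})}-\sqrt{f(\xi)}\Big)^2.$$
The mean of the inner sum over the conditioning is $Q_{uv}$. Finally, $\sum_iM_i\le2M$ and $H_A\le\sum_iH_{U_i}+4M$. Summing over $i$ proves the lemma. ∎

## III. Analytical results

### A. Domain size from the structure factor, with and without evaporation

**Theorem 1.** *For every $\beta\in[0,\infty)$ and every positive composition, there is a constant $C$ such that, in both the closed and the open system,*
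$$\frac1\pi\le R_\alpha(t)\le C\qquad\text{for all }t\ge0,\ \alpha\in\{x,y\}\text{ and all large }L.$$

We will show that the bulk free energy becomes negative after a bounded time and then stays negative. A configuration made of large, perfectly pure domains has too little entropy for this.

*Proof.* The lower bound follows from $|k_\alpha|\le\pi$. By (2), it remains to prove $W_\alpha(t)\ge\kappa$.

Let $\delta=\min(c_{-1},c_{+1})/20$, and let $A^\circ$ be the strip $\delta L\le y\le(1-\delta)L$. Form $A$ by adding one row on each side. Take $\ell=\lfloor\delta L/4\rfloor$ in Lemma 2(i), and put $F=\bar\Phi/L^2$ and $D=\bar D/L^2$. Then
$$|F|\le C,\qquad F'\le-D+C_0/L^2.\tag{8}$$
Define
$$p_\alpha(r)=\frac1{L^2}\sum_u\mathbb P\big(\sigma_t(u)\ne\sigma_t(u+re_\alpha)\big),\qquad p=p_x(1)+p_y(1),$$
where the sum is over segments from $u$ to $u+re_\alpha$ contained in $A^\circ$.

*Step 1: distant spins differ.* We claim that for $t\ge1$ there are $R\le\min(C\sqrt t,L)$, a direction $\alpha$ and $r\le R$ such that
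$$p_\alpha(r)\ge\kappa.\tag{9}$$

Choose a large integer $K$. Suppose first that $(K+5)\lceil\sqrt t\,\rceil\le\delta L/2$, and set $R=K\lceil\sqrt t\,\rceil$. By Lemma 3(ii), every square $B\subset A^\circ$ of side $R$ satisfies
$$\mathbb P\big(Y^B_{-1}\ge c_{-1}/2,\ Y^B_{+1}\ge c_{+1}/2\big)\ge\tfrac12.\tag{10}$$

In the opposite case $L\le C\sqrt t$, and we take one square $B\subset A^\circ$ of side $R\ge(1-3\delta)L$. It misses at most $6\delta L^2$ sites. The total numbers of plus and minus spins never decrease, so (10) follows from the law of large numbers at time zero.

In either case there are at least $\kappa L^2/R^2$ disjoint squares satisfying (10). Two independent uniform sites of such a square have different spins with probability at least $\kappa$. Compare both with the site in the row of the first and the column of the second. Summing over the squares gives
$$\kappa\frac{L^2}{R^2}\le\frac{2L^2}{R^3}\sum_\alpha\sum_{r<R}p_\alpha(r),$$
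which proves (9).

*Step 2: few unequal neighbours force dissipation.* Let $v=u+re_\alpha$ with $2\le r<L$, and let $E=\{\sigma(u)\ne\sigma(u+e_\alpha)\}$. If $\sigma(u)\ne\sigma(v)$, then $\sigma\in E$ or $\sigma^{uv}\in E$. Apply (4) and Lemma 1, and sum over $u$. This yields
$$p_\alpha(r)\le C\big(p+(r-1)^2D\big),$$
which also holds for $r=1$.

The function $p_\alpha$ is subadditive. Split the distance in (9) into at most $m$ pieces of length at most $\lceil R/m\rceil$. For a constant $\kappa_1>0$, we obtain
$$\kappa_1\le mp+\frac{R^2D}m\qquad\text{for every integer }m\ge1.\tag{11}$$

*Step 3: unequal neighbours lower the free energy in local equilibrium.* Consider a square $U$ of side $n$ in which $q$ spins differ from the most frequent species. Filling it row by row, one species after another, gives a configuration of energy at most $Cn$.

The most frequent species occupies at least $q/2$ sites. We can therefore choose $\lfloor q/2\rfloor$ disjoint pairs of sites with unequal spins. Exchanging any subset of these pairs gives a distinct configuration, at a bounded energy cost per pair. Thus
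$$Z_U\ge e^{-Cn}(1+e^{-C})^{\lfloor q/2\rfloor},\qquad\text{so}\qquad\log Z_U\ge\kappa q-Cn.$$
Any configuration with this composition has at most $4q$ bonds with unequal spins in $U$.

Pack each $A_k$, apart from its two outer rows, with squares of side $n$. For $L\ge n^2$, at most $CL^2/n$ bonds of $A_k$ are not inside a square. Apply Lemma 4, bound the terms $Q_{uv}$ by Lemma 1, and average over $k$. The result is
$$F\le-\kappa_2p+C/n+C_nD,\tag{12}$$
with $\kappa_2>0$ independent of $n$.

*Step 4: the free energy becomes and stays negative.* Fix $m$ with $m\kappa_1\ge4C_0$. Set $\eta=\kappa_1\kappa_2/(6m)$, and then fix $n$ so that $C/n\le\eta$ in (12).

Suppose $t\ge1$ and $F(t)>-\eta$. Then $\kappa_2p\le2\eta+C_nD$. So either $D\ge\eta/C_n$, or $p\le\kappa_1/(2m)$. In the second case, (11) gives $D\ge2C_0/R^2$. For large $L$, both cases imply
$$D\ge2C_0/L^2\qquad\text{and}\qquad D\ge\kappa/t.$$
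By (8), $F'\le-\kappa/(2t)$ whenever $t\ge1$ and $F>-\eta$. Since $F(1)\le C$ and $\int_1^\infty dt/t$ diverges, there is a time $t_0$, independent of $L$, such that $F(t)\le-\eta$ for all $t\ge t_0$.

*Step 5: entropy requires energy.* Let $t\ge t_0$. Since energies are nonnegative, $S(\mu^\Lambda)\ge\eta L^2$. A configuration is determined by one spin on each line in direction $\alpha$ and the successive differences along those lines. A difference that is nonzero with probability $z$ has entropy at most $C\sqrt z$. By concavity,
$$\eta L^2\le L\log3+CL^2\sqrt{W_\alpha(t)}.$$
Hence $W_\alpha(t)\ge\kappa$ for large $L$.

For $t\le t_0$, the seven clocks that can affect a given pair of neighbouring spins are all silent with probability at least $e^{-7t_0}$. They are independent of the initial spins, so again $W_\alpha(t)\ge\kappa$. ∎

Inequality (2) also holds for each configuration that is not identically zero. If $R_\alpha$ is computed from a single history, as in [3], we therefore have $\mathbb E[1/R_\alpha]\ge\kappa$. That length cannot diverge in probability along any sequence of times and sizes.

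### B. Growth of the dry layer in the model with evaporation

**Theorem 2.** *Consider the open system, with any $\beta\in[0,\infty)$ and any positive composition.*

*(i) For $C\le t\le\kappa L^2$,*
$$\kappa\frac{\sqrt t}{\log t}\le h(t)\le C\sqrt t.$$

*(ii) The drying time satisfies*
$$\kappa L^2\le\mathbb ET\le CL^2\log L,$$
*and $\log T/\log L\to2$ in probability. The upper bound on $\mathbb ET$ holds from every initial configuration.*

*Proof.* Let $0\le y<L$, and let the strip $A$ contain the rows $-2,\dots,y+1$. The path down a column from $u=(x,0)$ to $v=(x,y)$ consists of inner bonds. Apply (4) with $E=\{\sigma(u)=0\}$, use Lemma 1, and average over $x$. This gives
$$\rho_s(y)\le C\rho_s(0)+\frac{Cy}{L}D_A.$$
Since $\mathbb EN(t)=Lt\,\bar\rho_t(0)$, Lemma 2(ii) shows that, for every initial law and $t\ge1$,
$$\bar\rho_t(y)\le\frac{C(1+y)}{Lt}\Big(|A|+L\sqrt t+\big(L+\mathbb EN(t)\big)\log(2t)\Big).\tag{13}$$

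(i) Let $\ell=\lceil\sqrt t\,\rceil$, and let $A$ consist of the rows $-2,\dots,\ell+1$. By (13) and Lemma 3(i),
$$\bar\rho_t(y)\le\frac{C(1+y)\log(2t)}{\sqrt t}\qquad(0\le y\le\ell).$$
This proves the lower bound on $h(t)$.

For the upper bound, take a square of side $K\ell$ whose top row is at depth $5\ell$. Lemma 3(ii) applies to it when $t\le\kappa L^2$. If $K$ is a large enough constant, its expected solvent fraction is at least $c_0/2$ throughout $[0,t]$. One of its rows therefore has $\bar\rho_t(y)\ge c_0/2$, and $h(t)\le(K+5)\ell$.

(ii) Use (13) with $A=\Lambda$ and $N(t)\le L^2$. The amount of solvent never increases, so its expected fraction at time $t$ is at most $\max_y\bar\rho_t(y)$. Markov's inequality gives, from any initial configuration,
$$\mathbb P(T>t)\le C\,\frac{L^2\log(2t)+L\sqrt t}{t}.$$
This is at most 1/2 at $t_1=C_1L^2\log L$, if $C_1$ is large. By the Markov property, $\mathbb P(T>kt_1)\le2^{-k}$. Hence $\mathbb ET\le2t_1$.

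For the lower bound, the initial solvent fraction exceeds $(c_0+\theta)/2$ with probability tending to one. On that event, $T\le\epsilon L^2$ requires $N(\epsilon L^2)\ge(c_0-\theta)L^2/2$. For each fixed $\epsilon>0$, Lemma 3(i) gives
$$\mathbb P(T\le\epsilon L^2)\le C\sqrt\epsilon+o(1).$$
This proves $\mathbb ET\ge\kappa L^2$. Together with the upper bound, it also proves the convergence in probability. ∎

### C. Effect of temperature

We now identify the value at which $R_\alpha$ saturates in a large sample at low temperature.

**Theorem 3.** *Fix a positive composition and a cutoff $\zeta\in(0,1)$. For all sufficiently large $\beta$ there is a finite $R_\infty$ such that, in both systems,*
$$\lim_{t\to\infty}\limsup_{L\to\infty}|R_\alpha(t)-R_\infty|=0,\qquad
\lim_{t\to\infty}\liminf_{L\to\infty}R^G_\alpha(t)=\infty.$$
*As $\beta\to\infty$,*
$$R_\infty=\frac2\pi\,\frac{1-c_0}{1+c_0}\,e^{4\beta}\,(1+o(1)).\tag{14}$$

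We use two sets of equilibrium facts. For a translation-invariant law $\mu$ on spin configurations on $\mathbb Z^2$, let $f(\mu)=\lim\Phi_B/|B|$ along growing squares. Let $f_*$ be the minimum of $f$ among laws with mean composition $\mathbf c$.

**(E1)** *Equivalence of ensembles and variational principle* [15,16]. We have $|B|^{-1}\log Z_B\to-f_*$ whenever the square $B$ grows and its composition tends to $\mathbf c$. The minimisers of $f(\mu)+\lambda\mu(\sigma(0)^2)$ are exactly the translation-invariant Gibbs states for the weight $\exp(-\beta H-\lambda\sum_u\sigma(u)^2)$.

**(E2)** *Pirogov–Sinai theory at the triple point* ([16, Chap. 7], with completeness from [17]). For large $\beta$ there is a value $\lambda_\beta$, tending to zero as $\beta\to\infty$, at which these Gibbs states are exactly the mixtures of three states $\nu_{-1},\nu_0,\nu_{+1}$. Their Peierls bounds give an integer $n_0$, independent of $\beta$, with the following property. Under $\nu_a$, a given site belongs to a connected cluster of more than $n_0$ spins different from $a$ with probability at most $e^{-6\beta}$.

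*Proof of Theorem 3.* Couple the open and closed systems using the same initial state, clocks and acceptance variables. Discrepancies start at the surface and spread at bounded speed. At fixed $t$ their mean number is $O(L)$. By (1), it suffices to treat the closed system.

*Step 1: the limiting free energy.* Put $F_L=\Phi_\Lambda/L^2$ and $D=D_\Lambda/L^2$. By Lemma 2(i), $F_L$ is nonincreasing and $\int_0^\infty D\,dt\le C$.

For an integer $n$ and $t\ge1$, cover all but $O(LR)$ sites by disjoint squares of side $R=n^3\lceil\sqrt t\,\rceil$. Cut each square into cells of side $n$. Partition its cells uniformly at random into groups of $n^2$ cells, independently of the spins.

By Lemma 3(ii) and the variance bound for sampling without replacement, the composition of a group $U$ differs from $\mathbf c$ by at most $C/n$ in mean. Reassembling its cells into a square changes the energy by at most $C|U|/n$. Since $|\log Z_U|\le C|U|$, (E1) gives
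$$-|U|^{-1}\mathbb E\log Z_U\le f_*+o(1)\qquad(n\to\infty),$$
uniformly in $t$ and in $L\ge2R$.

Translation invariance and Lemma 1 give $Q_{uv}\le CR^2D$ for $u,v\in U$. Apply Lemma 4 and average over the partitions. For any $\epsilon>0$ and a sufficiently large $n$,
$$F_L(t)\le f_*+\epsilon+C_n\,tD(t)+CR/L.$$
Every interval $[1,t_1]$ contains a time with $tD(t)\le C/\log t_1$. Monotonicity of $F_L$ therefore gives
$$\limsup_{t\to\infty}\limsup_{L\to\infty}F_L(t)\le f_*.\tag{15}$$

*Step 2: defects in the pure phases.* Under $\nu_a$, compare a specified cluster of at most $n_0$ spins different from $a$ with the configuration in which it is replaced by $a$. If the cluster costs energy $E$, the Gibbs property bounds its probability by $\exp(-\beta E+n_0|\lambda_\beta|)$.

We have $E=4$ for a single spin differing from $a$ by one, which we call an *isolated defect*. Every other cluster has $E\ge6$. By (E2), a given site therefore carries either $a$ or an isolated defect, except with probability $O(e^{-6\beta})$. In particular, $\nu_a(\sigma(0)=a)\to1$.

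The same comparison shows that each type of isolated defect has probability $(1+o(1))e^{-4\beta}$ at a given site. Two distinct sites both carry isolated defects with probability $O(e^{-8\beta})$. There is one type of defect for $a=\pm1$, and there are two for $a=0$. Thus, uniformly in $u\ne0$,
$$\tfrac12\nu_a\big[(\sigma(0)-\sigma(u))^2\big]=(2-a^2+o(1))\,e^{-4\beta}.\tag{16}$$

*Step 3: the limiting state.* The compositions of the $\nu_a$ approach the vertices of the simplex. For large $\beta$, exactly one mixture $\nu^*=\sum_a\pi_a\nu_a$ has composition $\mathbf c$, and $\pi_a\to c_a$ as $\beta\to\infty$.

Let $\mu$ be a local limit point of the law of $\sigma_t$, taking first $L\to\infty$ and then $t\to\infty$. It is translation invariant and has composition $\mathbf c$. Subadditivity of entropy gives $F_L\ge\Phi_B/|B|-o(1)$ as $L\to\infty$, for each fixed square $B$. By (15),
$$f(\mu)\le f_*\le f(\nu^*).$$
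The laws $\mu$ and $\nu^*$ have the same mean of $\sigma(0)^2$. So (E1) shows that $\mu$ is a Gibbs state at $\lambda_\beta$, and (E2) gives $\mu=\nu^*$.

Now $G(0,t)=1-c_0$. By (16), $G(0,t)-G(u,t)$ converges to a limit equal to $(1+c_0+o(1))e^{-4\beta}$, where $o(1)$ is uniform in $u\ne0$. Dominated convergence in (1), together with $\sum_{r\text{ odd}}r^{-2}=\pi^2/8$, gives the limit $R_\infty$ and formula (14).

Finally, for large $\beta$, the limit of $G(u,t)/G(0,t)$ exceeds $\zeta$ for every $u$. Hence $R^G_\alpha$ diverges. ∎

The leading term in (14) decreases when solvent is added or the temperature is raised. This agrees with two trends in [3]: the fitted exponents fall with $c_0$, and colder curves eventually overtake warmer ones. The comparison is qualitative, since those simulations use $\beta$ near 1.

## IV. Concluding remarks

The two measures of domain size compared in [3] have different long-time behaviour. The structure factor length has exponent zero at every positive temperature, with or without evaporation. At low temperature its limit is set by the density of isolated thermal defects, even though the correlation length diverges. A slope below 1/3 for $R_\alpha$ therefore does not establish a slower coarsening law.

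Evaporation creates a further length, the thickness of the dry layer, whose exponent is 1/2. This exponent and the drying exponent 2 are independent of temperature and composition.

## V. Further research

We have not proved the expected law $R^G_\alpha\asymp t^{1/3}$. Theorem 2 concerns the solvent profile, and whether the solute domains stretch vertically at the same rate remains open.

The logarithms in Theorem 2 come from the irreversible surface moves in Lemma 2(ii). We expect that they can be removed. It would also be useful to determine how long $R_\alpha$ takes to approach $R_\infty$, since this limits the time window in which the structure factor can be used to fit an exponent.
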